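\documentclass[10pt,a4paper]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}
\newtheorem{question}[theo]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Kh}{\mathrm{Kh}}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\Cone}{\mathrm{Cone}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{An application of weights in Khovanov homology to spectral gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the smallest spectral gap of the Khovanov Laplacian, among link diagrams with at most $n$ crossings, is $2^{-2^{\Theta(n)}}$. The obstruction is topological: there are links $L_k$ with $O(k)$ crossings, every $n$--crossing diagram of which has gap at most $16n^2\,4^{-2^k}$. We also give diagrams of the unknot with $6r+4$ crossings and gap at most $2(3/4)^r$. This answers negatively the question of an inverse polynomial gap, raised by the quantum algorithm of Schmidhuber, Reilly, Zanardi, Lloyd and Lauda.
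\end{abstract}

\section*{Introduction}

The homology of a real chain complex with a preferred basis is the kernel of its Laplacian. When the complex is exponentially large but sparse, a quantum computer can treat this Laplacian as a Hamiltonian and look for its ground states (\cite{LGZ}). The cost of separating them from the other states is governed by the inverse of the \emph{gap}, the smallest positive eigenvalue.

A.~Schmidhuber, M.~Reilly, P.~Zanardi, S.~Lloyd and A.~Lauda (\cite{SRZLL}) built on this principle a quantum algorithm for Khovanov homology. The corresponding Laplacian was also introduced by B.~Jones and G.-W.~Wei (\cite{JW}), and the classical complexity is discussed in \cite{KS}. The efficiency of the algorithm depends on a question which was left open: \emph{is the gap bounded below by an inverse polynomial in the number of crossings?} The evidence gathered in \cite{SRZLL} points to a positive answer. It consists of extensive computations and of lower bounds in extremal homological degrees. Moreover, the gap is not a link invariant, so that one could hope to replace a bad diagram by a better one. The same authors conjecture that the Laplacian of any diagram of the unknot can be efficiently cooled until it has inverse polynomial overlap with its kernel. Exponentially small gaps are known for simplicial complexes, thanks to M.~Black, W.~Maxwell and A.~Nayyeri (\cite{BMN}), who obtain them from cycles which are expensive to fill. We know of no earlier superpolynomially small gap for Khovanov complexes.

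In this paper, we answer the question negatively and find the true order of the worst case. For every $k\geq1$, we construct a link $L_k$ with $O(k)$ crossings such that
\[
\gap(D)\leq 16\,n^2\,4^{-2^k}
\]
for \emph{every} diagram $D$ of $L_k$, where $n$ is the number of crossings of $D$ (Theorem \ref{thm:main}). The gap is thus doubly exponentially small, both for minimal diagrams and for diagrams with exponentially many crossings. This is optimal up to the constant in the top exponent (Corollary \ref{cor:order}). For the unknot, we give explicit diagrams with exponentially small gap, and we disprove the cooling conjecture for Gibbs states at inverse polynomial temperature (Theorems \ref{thm:unknot} and \ref{thm:gibbs}). All these results concern the Laplacian of the Khovanov complex with its standard basis. They do not exclude algorithms based on other complexes.

Our starting point is the idea by which B.~Audoux (\cite{Audoux}, see also \cite{AHK}) obtains quantum codes from links. He keeps a basis of the Khovanov complex and measures the weight of the representatives of homology classes. Local chain maps change weights by bounded factors, while tensor powers make them exponential. We use Euclidean weights instead of Hamming ones. For the unknot, we compare two such tensor powers through a cone. For the links $L_k$, we also go from codes to links: a space of qubit states subject to local checks is realized in Khovanov homology, and a relation between its classes forces enormous weights in every diagram.

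Some other ingredients are borrowed. Twisted bands compute Hochschild homology, as observed by J.~Przytycki (\cite{Przytycki}) and L.~Rozansky (\cite{Rozansky}). The way we move dots comes from \cite{HN,BS,LS}. Our squaring recursion is a linear version of the one of W.~Savitch (\cite{Savitch}), and the use of repeated squaring to force huge coefficients has a precedent in proof complexity (\cite{ODonnell}).

The first part relates gaps to weights. The second one recalls Khovanov homology and gives a criterion which bounds the gap of all the diagrams of a link at once. The third part deals with the unknot. The fourth one builds links from systems of checks, and the fifth one specifies the system which defines $L_k$. The homology computation needed in the fourth part is carried out in an appendix.

\section{Chain complex gaps}

\subsection{From eigenvalues to weights}

In this part, a complex is a finite dimensional real complex $(C,d)$, with $d$ of degree $+1$, given with an orthonormal basis. Its \emph{Laplacian} is $\Delta:=dd^*+d^*d$, and $\gap(C)$ is the smallest positive eigenvalue of $\Delta$, or $\infty$ if $d=0$. The elements of $\ker\Delta$ are called \emph{harmonic}. They are the cycles which are orthogonal to all boundaries. The \emph{weight} of a homology class is the smallest norm of a representative, which is the norm of its harmonic representative.

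The Laplacian is the orthogonal sum of $dd^*$ on $\mathrm{Im}(d)$, of $d^*d$ on $\mathrm{Im}(d^*)$ and of zero. The singular value decomposition of $d$ then gives:

\begin{lemma}\label{lem:fill}
Every boundary $b$ has a primitive of norm at most $\gap(C)^{-1/2}|b|$. Conversely, if all primitives of a non-zero boundary $b\in C^i$ have norm at least $|b|/\e$, then $\Delta$ has an eigenvalue in $(0,\e^2]$ on $C^i$.
\end{lemma}

\subsection{Tensor products and cones}

The Laplacian of a tensor product is $\Delta\otimes1+1\otimes\Delta$. In particular, tensor products of harmonic vectors are harmonic, and weights multiply.

The cone of a chain map $f\colon C_1\to C_2$ is given by $\Cone(f)^i=C_1^i\oplus C_2^{i-1}$ and $d(a,b)=(da,f(a)-db)$.

\begin{prop}\label{prop:cone}
Assume that $H(C_1)$ is spanned by a class $u$ of degree $i$ and weight $1$, and that $f_*u$ has weight $\e>0$. Then the Laplacian of $\Cone(f)$ has an eigenvalue in $(0,\e^2]$ in degree $i+1$.
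\end{prop}
\begin{proof}
Let $v$ be the harmonic representative of $f_*u$. Then $(0,v)$ is a boundary of norm $\e$. If $(a,b)$ is a primitive, then $a$ is a cycle and $f_*[a]=f_*u$. Hence $[a]=u$ and $|a|\geq1$. Lemma \ref{lem:fill} applies.
\end{proof}

\section{Khovanov homology}

\subsection{Khovanov chain complex}\label{sec:complex}

We use the deformation of the Khovanov complex over $\R[t]$, see \cite{Khovanov,Frobenius,BN,Lee}. For a diagram $D$ with $n$ crossings, $C_t(D)$ is freely generated by the resolutions of $D$ with circles labelled by $1$ or $X$. The differential $d_t$ is a signed sum, over the $0$--resolved crossings, of merges and splits. A merge multiplies labels in $\R[t][X]/(X^2-t)$, and a split acts by
\[
1\mapsto 1\otimes X+X\otimes1,\qquad X\mapsto X\otimes X+t\,1\otimes1.
\]
The homological degree $h$ is the number of $1$--resolved crossings. The quantum degree $q$ is $h$, plus the number of labels $1$, minus the number of labels $X$, and $t$ has $q=-4$. We allow ourselves to shift the bigrading $(h,q)$ globally. We denote the homology by $\Kh_t(D)$.

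Setting $t=0$ gives the Khovanov complex $(C(D),d)$, with homology $\Kh(D)$. The labelled resolutions are declared orthonormal, and we set $\gap(D):=\gap(C(D))$. We have $d_t=d+t\Phi$ and, by summing over the crossings,
\[
\|d\|\leq\sqrt2\,n,\qquad\|\Phi\|\leq n.
\]
By Gaussian elimination, $C_t(D)$ is homotopy equivalent over $\R[t]$ to a complex with underlying bigraded module $\Kh(D)\otimes\R[t]$. We call it the \emph{minimal model}.

\begin{prop}\label{prop:lower}
If $D$ has $n\geq1$ crossings, then $\gap(D)\geq(2n^2)^{-8^n}$.
\end{prop}
\begin{proof}
Circles without crossings do not affect the gap, so we remove them. Each resolution then has at most $2n$ circles, and $\dim C(D)\leq8^n$. The eigenvalues of $\Delta$ are at most $\|d\|^2\leq2n^2$. Since $\Delta$ is an integer matrix, the product of the positive ones is a positive integer.
\end{proof}

\subsection{Dots}\label{sec:dots}

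A regular point $p$ of $D$ defines a chain map $x_p$ of $C_t(D)$, called a \emph{dot}, which multiplies by $X$ the label of the circle through $p$. Dots commute, have bidegree $(0,-2)$ and satisfy $x_p^2=t$. We need three standard facts.

\begin{enumerate}
\item[(D1)] (\cite{HN,BS}) Let $p$ and $p'$ lie on a strand, on either side of a crossing. The reversed saddle at this crossing, taken with the sign of the corresponding edge of the cube, is a map $\xi$ of homological degree $-1$. It commutes with all dots, and
\[
d_t\xi+\xi d_t=x_p+x_{p'},\qquad x_p\xi=x_{p'}\xi.
\]
\item[(D2)] (\cite{BN}) Up to a shift, a Reidemeister move induces a homotopy equivalence over $\R[t]$ which commutes with the dots placed away from the move. Together with (D1), this shows that $\Kh_t$, with one dot for each component, is a link invariant up to a shift and up to the signs of the dots.
\item[(D3)] (\cite{Lee}) For $t=1$, the homology has a basis indexed by the orientations of the link. Each basis vector is an eigenvector of $x_p$, with eigenvalue $1$ or $-1$ according to the direction of the strand at $p$. Reversing a sublink raises $h$ by twice its linking number with the other components.
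\end{enumerate}

\subsection{Weights forced by homology}

The hypotheses of the next statement depend only on the link, up to the sign of $\lambda$. Its conclusion concerns the diagram.

\begin{prop}\label{prop:criterion}
Let $D$ be a diagram with $n$ crossings and $(i,j)$ a bidegree such that
\begin{enumerate}
\item[(i)] $\Kh^{i,j'}(D)=0$ for all $j'>j$;
\item[(ii)] multiplication by $t$ is injective on $\Kh_t^{i,j}(D)$;
\item[(iii)] $x_px_{p'}m=\lambda tm$ for some non-zero $m\in\Kh_t^{i,j}(D)$, some points $p,p'$ and some $\lambda\in\R$.
\end{enumerate}
Then $|\lambda|\leq2+2n\,\gap(D)^{-1/2}$.
\end{prop}
\begin{proof}
Set $\varphi:=\gap(D)^{-1/2}$ and represent $m$ by $z=z_0+tz_1+\cdots$, with $z_s\in C^{i,j+4s}(D)$. Then $dz_0=0$ and $dz_1=-\Phi z_0$. After subtracting a $d_t$--boundary, we may assume that $z_0$ is harmonic. It is non-zero, for otherwise $m$ would belong to $t\,\Kh_t^{i,j+4}(D)$, which vanishes by (i) and the minimal model.

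By (i) again, $z_1$ differs from the shortest primitive of $-\Phi z_0$ by a boundary $da$. Subtracting $t\,d_ta$ from $z$, we may assume that $|z_1|\leq n\varphi|z_0|$.

Write $x_px_{p'}=Y_0+tY_1+t^2Y_2$, where the $Y_s$ act on $C(D)$. Each dot is of the form $y+ty'$ with $\|y\|,\|y'\|\leq1$, so $\|Y_0\|\leq1$ and $\|Y_1\|\leq2$. By (iii), $(x_px_{p'}-\lambda t)z=d_t(b_0+tb_1+\cdots)$ for some homogeneous chain. The coefficients of $t^0$ and $t^1$ give
\[
Y_0z_0=db_0,\qquad Y_1z_0+Y_0z_1-\lambda z_0=db_1+\Phi b_0.
\]
By Lemma \ref{lem:fill}, $b_0=b+c$ with $|b|\leq\varphi|z_0|$ and $dc=0$. Since $d_tc=t\Phi c$, the chain $\Phi c$ is a $d_t$--cycle of bidegree $(i,j)$ whose class is killed by $t$. By (ii) it is a $d_t$--boundary, and hence a $d$--boundary. Taking the scalar product of the second equation with the harmonic vector $z_0$, we get
\[
\lambda|z_0|^2=\langle z_0,\,Y_1z_0+Y_0z_1-\Phi b\rangle.
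\]
The right-hand side has absolute value at most $(2+2n\varphi)|z_0|^2$.
\end{proof}

\section{Unknot diagrams}

We describe a diagram by its all--$0$ resolution, with one chord for each crossing. The $1$--resolution of a crossing is the surgery along its chord. To \emph{flag} an end of a chord means to add a very short chord on the other side of the circle, with ends just before and just after the given end.

For $r\geq1$, we define $U_r$ as follows.
\begin{itemize}
\item[-] Start with a circle and a chord $c_1$. Flag one end of $c_1$ by a chord $c_2$.
\item[-] Draw a parallel copy of $c_2$ around $c_2$, and break it into two chords by inserting a small new circle in its middle.
\item[-] At the other end of $c_1$, and at one end of $c_2$, put $r$ nested flags.
\item[-] For each of these $2r$ flags $a$, flag one end of $a$ by a chord $b$, and then one end of $b$ by a chord $e$. We call $(a,b,e)$ a \emph{leg}.
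\end{itemize}

\subsection{Knot type}

\begin{prop}
$U_r$ is a diagram of the unknot with $6r+4$ crossings.
\end{prop}
\begin{proof}
Suppose that $e$ flags an end of $b$ and encloses no other chord end. The two crossings then bound a bigon, which appears as a small circle when $b$ is $0$--resolved and $e$ is $1$--resolved. They are therefore removed by an R2 move, which deletes $e$ and surgers along $b$. In a leg, this splits off a circle carrying only one end of $a$, so $a$ is removed by an R1 move. Once the legs are gone, an R2 move removes $c_1$ and $c_2$. There remain three circles joined in a row by two chords, that is an unknot with two kinks.
\end{proof}

\subsection{Gap}

For a graph $G$, let $I(G)$ be the complex whose orthonormal basis consists of the independent sets of $G$, the empty one included. It is graded by cardinality, and its differential adds a vertex with the simplicial sign. The \emph{Lando graph} of a diagram has a vertex for each chord with both ends on the same circle, and an edge for each pair of such chords whose ends alternate. By \cite{GMS}, the summand of $C(D)$ of lowest quantum degree is, as a based complex and up to a shift, the complex $I$ of the Lando graph.

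\begin{theo}\label{thm:unknot}
We have $\gap(U_r)\leq2(3/4)^r$. More precisely, the Laplacian has an eigenvalue in $\big(0,2(3/4)^r\big]$ in a bidegree of lowest quantum degree where $\Kh(U_r)\neq0$.
\end{theo}
\begin{proof}
The Lando graph $G_r$ of $U_r$ is a tree. It consists of the edge $c_1c_2$ with $r$ paths $a$--$b$--$e$ attached to each $c_i$ through $a$. Let $I_3$ and $I_2$ be the complexes of the paths $a$--$b$--$e$ and $b$--$e$, and let $\rho\colon I_3\to I_2$ be the chain map which kills the sets containing $a$. An independent set contains at most one of $c_1$ and $c_2$. Hence $I(G_r)$ is the cone of
\[
(\rho^{\otimes r}\otimes1,\ 1\otimes\rho^{\otimes r})\colon\ I_3^{\otimes r}\otimes I_3^{\otimes r}\longrightarrow\big(I_2^{\otimes r}\otimes I_3^{\otimes r}\big)\oplus\big(I_3^{\otimes r}\otimes I_2^{\otimes r}\big).
\]
The homologies of $I_3$ and $I_2$ are lines in degree $1$, with harmonic unit vectors
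\[
u=\frac{a-2b+e}{\sqrt6},\qquad v=\frac{e-b}{\sqrt2}.
\]
Since $\langle\rho(u),v\rangle=\sqrt3/2$, the image of $[u^{\otimes2r}]$ has weight $\sqrt2\,(\sqrt3/2)^r$. Prop.~\ref{prop:cone} gives the eigenvalue in degree $2r+1$. By the long exact sequence of the cone, the homology of $I(G_r)$ is a line in this same degree.
\end{proof}

\begin{remark}
For the unknot, the gap cannot be doubly exponentially small. This is the Euclidean counterpart of the Reidemeister estimates of \cite{Audoux}. A Reidemeister move comes with local maps $f,g,s$, of uniformly bounded norms, such that $gf-1=ds+sd$. If $b$ is a boundary and $f(b)=da$, then $b=d(g(a)-s(b))$. So a move changes $1+\gap^{-1/2}$ by a bounded factor. An $n$--crossing unknot can be undone in $(236n)^{11}$ moves (\cite{Lackenby}), and hence has gap at least $2^{-O(n^{11})}$.
\end{remark}

\subsection{Gibbs states}

At inverse temperature $\beta\geq0$, the Gibbs state has overlap $\dim\ker\Delta/\mathrm{Tr}(e^{-\beta\Delta})$ with the kernel. Let $V_r$ be a connected sum of $r$ copies of $U_r$. It is a diagram of the unknot with $n=r(6r+4)$ crossings.

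\begin{theo}\label{thm:gibbs}
For every $\beta\leq\frac14(4/3)^r$, the Gibbs state of $C(V_r)$ has overlap at most $2(2/3)^r$ with the kernel. The same bound holds after restriction to the bidegree of the lower generator of $\Kh(V_r)$.
\end{theo}
\begin{proof}
The Lando graph of $V_r$ is a disjoint union of copies of $G_r$, so the summand of lowest quantum degree is $I(G_r)^{\otimes r}$. In degree $2r+1$, each factor has the eigenvalue $0$ and an eigenvalue $\lambda>0$ with $\beta\lambda\leq\frac12$. In degree $r(2r+1)$, the kernel is therefore a line, and the trace of $e^{-\beta\Delta}$ is at least $(1+e^{-1/2})^r\geq(3/2)^r$. The kernel on the whole complex has dimension $2$.
\end{proof}

The overlap thus stays below $2^{-\Omega(\sqrt n)}$ until the temperature is $2^{-\Omega(\sqrt n)}$.

\section{Networks of $(3,3)$--torus links}

Let $T$ be the closed positive braid $(\sigma_1\sigma_2)^3$ and $T!$ its mirror image. The outer face of these diagrams has three edges, one on each component. We mark a point on each of them, called a \emph{port}, and we denote the corresponding dots by $x_1,x_2,x_3$. A rotation of order three of the diagram permutes the ports cyclically.

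\subsection{Homology}\label{sec:torus}

The Khovanov homology of $T$ has Poincar\'e polynomial
\[
q^3+q^5+h^2q^7+h^3q^{11}+h^4(q^9+3q^{11}+2q^{13}),
\]
and that of $T!$ is obtained by reversing both gradings (\cite[Theorem 3.1]{Turner}). We shift the first by $(-4,-13)$ and the second by $(4,9)$. We also introduce the \emph{level} $\ell:=h-q/2$ and the degree $\mu:=4\ell-h$. Dots have level $1$ and $t$ has level $2$. A numerical subscript on a module always refers to the level. The generators are the following, with exponents indicating multiplicities.
\[
\begin{array}{|c|ccccccc|}
\hline
T:\ (h,q)&(0,0)^2&(0,-2)^3&(0,-4)&(-1,-2)&(-2,-6)&(-4,-8)&(-4,-10)\\
(\ell,\mu)&(0,0)&(1,4)&(2,8)&(0,1)&(1,6)&(0,4)&(1,8)\\
\hline
T!:\ (h,q)&(0,0)&(0,-2)^3&(0,-4)^2&(1,-2)&(2,2)&(4,6)&(4,4)\\
(\ell,\mu)&(0,0)&(1,4)&(2,8)&(2,7)&(1,2)&(1,0)&(2,4)\\
\hline
\end{array}
\]
Note that $\ell\geq0$ and $\mu\geq0$ everywhere.

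We set $M:=\Kh_t^0(T)$ and $Z:=\Kh_t^0(T!)$. They are modules over $R:=\R[t,x_1,x_2,x_3]/(x_i^2-t)$. We put
\[
s_1:=x_2+x_3,\quad s_2:=x_1+x_3,\quad s_3:=x_1+x_2,\quad Q:=t+x_1x_2+x_1x_3+x_2x_3.
\]
Then $s_is_j=Q$ for $i\neq j$, and $s_1^2+s_2^2+s_3^2=4t+2Q$. The $s_j$ form a basis of $R_1$, and $s_1^2,s_2^2,s_3^2,Q$ form a basis of $R_2$.

\begin{prop}\label{prop:torus}
The modules $M$ and $Z$ are free over $\R[t]$ and split off the minimal models. Moreover:
\begin{enumerate}
\item in levels at most $2$, $Z$ is isomorphic to $R/(Q)$;
\item the plane $M_0$ contains pairwise independent vectors $m_1,m_2,m_3$ such that, in levels at most $2$, $M$ is isomorphic to $(R\otimes M_0)/(s_j\otimes m_j,\ j=1,2,3)$.
\end{enumerate}
\end{prop}
\begin{proof}
By (D3), the homology for $t=1$ has dimension six in degree $h=0$. It has one line for each non-constant $o\in\{\pm1\}^3$, on which $x_i$ acts by $o_i$. The minimal models have rank six in this degree, so no differential enters or leaves it. This proves the first claim. In levels $0,1,2$, the dimensions are thus $2,3,3$ for $M$ and $1,3,3$ for $Z$.

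Setting $t=1$ embeds each level in the six dimensional space. The parity of the level defines an involution of this space which anticommutes with the dots, and so exchanges the lines of $o$ and $-o$. A homogeneous element is therefore determined by its coordinates on the lines of $(-,+,+)$, $(+,-,+)$ and $(+,+,-)$. This embeds each level in $\R^3$. There, $t$ acts as the identity, $s_j$ as twice the projection onto the $j^{\rm th}$ axis, and $Q$ as zero. Levels $1$ and $2$ are the whole of $\R^3$.

The rotation induces a bigraded automorphism which permutes the dots, and hence the three axes, cyclically. It preserves the line $Z_0$ and the plane $M_0$. So a generator of $Z_0$ and an equation of $M_0$ have no zero coordinate. After rescaling the axes, $Z_0$ is spanned by $(1,1,1)$ and $M_0$ is the plane of vectors with zero sum.

The first item follows, since $s_j$ and $s_j^2$ send $(1,1,1)$ to non-zero vectors of the $j^{\rm th}$ axis. For the second one, let $m_j\in M_0$ be a non-zero vector whose $j^{\rm th}$ coordinate vanishes, so that $s_jm_j=0$. In the quotient of the statement, $Q=s_1s_2$ kills $m_1$ and $m_2$. Its level $\ell\in\{1,2\}$ is thus spanned by the three lines $s_j^\ell\otimes(M_0/\R m_j)$, which map onto the three axes.
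\end{proof}

Since $x_i^2=t$, the dots are injective on $M$. We regard the dual of $M_0$ as a qubit.

\subsection{Qubits and checks}

\begin{defi}
A \emph{network} is a finite set $V$ of \emph{nodes} with a finite list of \emph{triangles}. A triangle is a triple $(\e_1v_1,\e_2v_2,\e_3v_3)$ of distinct nodes with signs, and it is declared to be a \emph{qubit} or a \emph{check}. Qubits are pairwise disjoint and have only $+$ signs. Their nodes are called \emph{qubit nodes}. Each check contains at most one qubit node.
\end{defi}

Let $R^V:=\R[t,x_v\,(v\in V)]/(x_v^2-t)$. The space $R^V_2$ has a basis made of $t$ and of the $x_ux_v$ with $u\neq v$. Substituting $\e_jx_{v_j}$ for $x_j$, we get a quadric $Q_\tau$ for each triangle $\tau$, and linear forms $s_{i,1},s_{i,2},s_{i,3}$ for the $i^{\rm th}$ qubit.

If there are $k$ qubits, we set $W:=M_0^{\otimes k}$ and $\HH:=W^*$. We denote by $\HH^i_j\subset\HH$ the space of forms vanishing on all tensors with $m_j$ in position $i$. We choose a basis $|0\rangle,|1\rangle$ of $M_0^*$ so that $\HH^i_1$, $\HH^i_2$ and $\HH^i_3$ consist of the states whose $i^{\rm th}$ factor is, respectively, $|0\rangle$, $|1\rangle$ and $|0\rangle+|1\rangle$.

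\begin{defi}
A \emph{solution} is a linear map $\psi\colon R^V_2\to\HH$ such that
\begin{enumerate}
\item[(S1)] $\psi(Q_\tau)=0$ for every check $\tau$;
\item[(S2)] $\psi(s_{i,j}x_z)\in\HH^i_j$ for all $i$, $j$ and $z\in V$.
\end{enumerate}
The network \emph{computes} $\Lambda\in\mathrm{End}(\HH)$ at the nodes $u,v$ if every element of $\HH$ is $\psi(t)$ for some solution, and every solution satisfies $\psi(x_ux_v)=\Lambda\psi(t)$.
\end{defi}

Let $F_\tau$ be a copy of $M$ if $\tau$ is a qubit, and a copy of $Z$ if $\tau$ is a check. Let $\FF$ be the tensor product of the $F_\tau$ over $\R[t]$. Each port $p$ of each factor has a node $v(p)$ and a sign $\e_p$. We denote by $\MM$ the quotient of $\FF$ by the images of all the $\e_px_p-\e_{p'}x_{p'}$ with $v(p)=v(p')$.

Assume that every node lies in a triangle. Then $\MM$ is an $R^V$--module, with $x_{v(p)}=\e_px_p$. By Prop.~\ref{prop:torus}, $\MM_0=W$, and $\MM_2$ is the quotient of $R^V_2\otimes W$ by the relations dual to (S1) and (S2). So \emph{the solutions are exactly the linear forms on $\MM_2$}.

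\subsection{From networks to links}\label{sec:links}

We keep this assumption. In disjoint discs of the plane, draw a copy of $T$ for each qubit and a copy of $T!$ for each check. Order the ports of each node, and join consecutive ports $p,p'$ by a simple arc $b$ which runs outside the discs, except to reach its ends next to $p$ and $p'$. The arcs are in general position.

Replace each arc by a band. Where two arcs meet, one band passes over the other, which creates four crossings. Finally, given an integer $N$, insert in each band $N_b\in\{N,N+1\}$ half-twists, where $(-1)^{N_b}=\e_p\e_{p'}$. Their handedness is such that $0$--resolving them gives back the untwisted band. Let $D$ be the resulting diagram.

\begin{prop}\label{prop:network}
For every $\kappa$ there is an $N$ with the following property. If each arc has at most $\kappa$ intersection points with the other ones, then, after a shift:
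\begin{enumerate}
\item $\Kh^{0,q}(D)=0$ for $q>0$;
\item there is a graded $\R[t]$--linear map $\MM\to\Kh_t^0(D)$, commuting with the dots at the ports, which is bijective in level $0$ and injective in level $2$.
\end{enumerate}
\end{prop}

The proof is given in the appendix.

\begin{cor}\label{cor:network}
In this situation, assume that the network computes an operator $\Lambda$ with a real eigenvalue $\lambda$. Then every $n$--crossing diagram $D'$ of the link described by $D$ satisfies $|\lambda|\leq2+2n\,\gap(D')^{-1/2}$.
\end{cor}
\begin{proof}
Since $\psi(t)$ takes all values, $t\colon\MM_0\to\MM_2$ is injective. Let $m\in W$ be an eigenvector of the transpose of $\Lambda$ for $\lambda$. Every solution vanishes on $x_ux_vm-\lambda tm$, so this element is zero in $\MM_2$. By Prop.~\ref{prop:network}, $D$ satisfies the hypotheses of Prop.~\ref{prop:criterion} in bidegree $(0,0)$. By (D2), so does $D'$ in the corresponding bidegree, with $\lambda$ or $-\lambda$.
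\end{proof}

\section{Squaring links}

It remains to compute a huge eigenvalue with a small network. We write $w:=\psi(t)$ and $\psi(uv):=\psi(x_ux_v)$.

\subsection{Linear equations}

A pair of distinct nodes is \emph{accessible} if it contains at most one qubit node.

\begin{lemma}\label{lem:equation}
Let $e_1,e_2,e_3$ be accessible pairs in a network, not necessarily distinct, and let $\e_1,\e_2,\e_3$ be signs. One can add $9$ nodes and $25$ checks so that the restrictions of the new solutions are exactly the old solutions which satisfy
\begin{equation}\label{eq:basic}
w+\e_1\psi(e_1)+\e_2\psi(e_2)+\e_3\psi(e_3)=0.
\end{equation}
The new checks involve no old node outside $e_1\cup e_2\cup e_3$.
\end{lemma}
\begin{proof}
The two checks $(a,-\e y,\pm z)$ say that $w-\e\psi(ay)\pm\big(\psi(az)-\e\psi(yz)\big)=0$, that is
\[
\psi(ay)=\e w,\qquad\psi(az)=\e\psi(yz).
\]
Let $\{a,z\}$ be a pair where $z$ is not a qubit node, and let $y,y'$ be two other nodes which are not qubit nodes. The four checks $(a,-y,\pm z)$ and $(z,-\e y',\pm y)$ are then equivalent to
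\[
\psi(ay)=w,\qquad\psi(zy')=\e w,\qquad\psi(zy)=\psi(az),\qquad\psi(yy')=\e\psi(az).
\]
We say that they \emph{copy} $\{a,z\}$ to $\{y,y'\}$ with sign $\e$. The pairs $ay$, $zy$ and $zy'$ are called auxiliary.

Add a check with $+$ signs on three new nodes, and let $f_1,f_2,f_3$ be its sides. For each $j$, add two nodes $y_j,y_j'$. Copy $e_j$ to $\{y_j,y'_j\}$ with sign $\e_j$, and copy $f_j$ to the same pair with sign $+$. Every check contains at most one qubit node, and every new solution satisfies \eqref{eq:basic}.

Conversely, take an old solution which satisfies \eqref{eq:basic}. Give the value $\e_j\psi(e_j)$ to $f_j$ and to $y_jy'_j$, and give the auxiliary pairs the values required above. All these pairs are distinct and contain a new node, so there is no conflict and (S1) holds.

It remains to ensure (S2) for a new node $y$ and the $i^{\rm th}$ qubit $(v_1,v_2,v_3)$. At most one of the values $\psi(v_jy)$ has been prescribed, say the first one. We have $2x_{v_1}=s_{i,2}+s_{i,3}-s_{i,1}$ and $\HH^i_1+\HH^i_2=\HH$, so the values $\psi(s_{i,j}x_y)\in\HH^i_j$ can be chosen to match it. We set $\psi$ to zero on all the remaining pairs.
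\end{proof}

We start from a network made of $k$ qubits and of a supply of isolated nodes. In it, $w$ is arbitrary. Indeed, (S2) inside the $i^{\rm th}$ qubit $\tau$ says that $\psi(Q_\tau)=0$ and $\psi(s_{i,j}^2)\in\HH^i_j$. It therefore amounts to a decomposition of $4w$ along $\HH^i_1+\HH^i_2+\HH^i_3=\HH$. Between two different qubits we can take $\psi=0$.

The values of $\psi$ on disjoint pairs of isolated nodes are arbitrary too, and we use them as \emph{unknowns} in $\HH$. Let $\Pi_i=|0\rangle\langle0|$, $E_i^+=|1\rangle\langle0|$ and $E_i^-=|0\rangle\langle1|$ act on the $i^{\rm th}$ factor of $\HH$.

\begin{lemma}\label{lem:gates}
Each of the following conditions on unknowns can be imposed, without any other restriction on $w$ and on the unknowns already in use, with a bounded number of fresh nodes and checks:
\[
\alpha=w,\qquad\alpha+\alpha'=\gamma,\qquad\gamma\in\HH^i_j,\qquad\gamma=\Pi_i\alpha,\qquad\gamma=E_i^{\pm}\alpha.
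\]
Apart from fresh nodes, these checks involve only the nodes of the unknowns and of the qubit named in the condition.
\end{lemma}
\begin{proof}
The first condition is the instance $w-\alpha+\alpha-\alpha=0$ of \eqref{eq:basic}. For the second one, take fresh unknowns $\omega,\zeta,\eta$ and impose
\[
\omega=w,\qquad w-\omega+\zeta+\zeta=0,\qquad w+\eta+\alpha+\alpha'=0,\qquad w+\eta+\gamma+\zeta=0.
\]
Here $\alpha$ and $\alpha'$ may be the values of any accessible pairs.

For a fresh node $z$, the value $\psi(s_{i,j}x_z)$ ranges freely over $\HH^i_j$. It is the sum of the values of two accessible pairs, and equating this sum with $\gamma$ gives the third condition.

Finally, impose $\alpha=\alpha'+\alpha''$ for fresh unknowns $\alpha'\in\HH^i_1$ and $\alpha''\in\HH^i_2$. Then $\alpha'=\Pi_i\alpha$. The equality $\gamma=E_i^+\alpha$ means that $\gamma\in\HH^i_2$ and $\alpha'+\gamma\in\HH^i_3$. The equality $\gamma=E_i^-\alpha$ means that $\gamma\in\HH^i_1$ and $\alpha''+\gamma\in\HH^i_3$.
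\end{proof}

\subsection{Eigenvalue}

Using Lemma \ref{lem:gates}, we impose the following system on unknowns $\alpha_0,\gamma_0,\ldots,\alpha_k,\gamma_k$:
\[
\begin{array}{lll}
(\Sigma_0)&\gamma_0=\alpha_0+\alpha_0,\\[2pt]
(\Sigma_i)&\alpha_{i-1}=\Pi_i\alpha_i+E_i^+\gamma_{i-1},\qquad\gamma_i=E_i^-\gamma_{i-1}&\qquad(1\leq i\leq k),\\[2pt]
(\Sigma_{k+1})&\alpha_k=w.
\end{array}
\]
We then discard the unused nodes. The $i^{\rm th}$ qubit serves to run the previous stages twice.

\begin{prop}\label{prop:square}
This network computes $2^{2^k}\Pi_1\cdots\Pi_k$ at the nodes of $\gamma_k$.
\end{prop}
\begin{proof}
Set $\Lambda_i:=2^{2^i}\Pi_1\cdots\Pi_i$. We show by induction that, for each value of $\alpha_i$, the equations $(\Sigma_0),\ldots,(\Sigma_i)$ have a unique solution, and that it satisfies $\gamma_i=\Lambda_i\alpha_i$. This is clear for $i=0$.

Given the claim for $i-1$, the first equation of $(\Sigma_i)$ reads $(1-E_i^+\Lambda_{i-1})\alpha_{i-1}=\Pi_i\alpha_i$. The operator $\Lambda_{i-1}$ commutes with $\Pi_i$ and $E_i^\pm$, and $(E_i^+)^2=0$. So the unique solution is $\alpha_{i-1}=(1+E_i^+\Lambda_{i-1})\Pi_i\alpha_i$. Since $E_i^-\Pi_i=0$ and $E_i^-E_i^+=\Pi_i$, we get
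\[
\gamma_i=E_i^-\Lambda_{i-1}(1+E_i^+\Lambda_{i-1})\Pi_i\alpha_i=\Lambda_{i-1}^2\Pi_i\alpha_i=\Lambda_i\alpha_i.
\]
We conclude with $(\Sigma_{k+1})$.
\end{proof}

\subsection{Crossings and gap}

\begin{theo}\label{thm:main}
For every $k\geq1$, there is a link $L_k$ which has a diagram with $O(k)$ crossings, and such that every diagram $D$ of $L_k$ satisfies
\[
\gap(D)\leq16\,n^2\,4^{-2^k},
\]
where $n$ is the number of crossings of $D$.
\end{theo}
\begin{proof}
The $i^{\rm th}$ \emph{stage} of the network consists of the checks used for $(\Sigma_i)$ and, if $1\leq i\leq k$, of the $i^{\rm th}$ qubit. Stages have bounded size, and each node occurs in one stage or in two consecutive ones.

Draw the $i^{\rm th}$ stage in the strip $[i,i+1]\times\R$. Draw each arc, with a bounded number of straight segments, inside the strips which contain its ends. Each arc then has at most $\kappa$ intersection points with the other ones, for some $\kappa$ independent of $k$. With the corresponding $N$ of Prop.~\ref{prop:network}, Section \ref{sec:links} gives a diagram with $O(k)$ crossings. We call $L_k$ its link.

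By Prop.~\ref{prop:square} and Cor.~\ref{cor:network}, every diagram $D$ of $L_k$ satisfies $2n\,\gap(D)^{-1/2}\geq2^{2^k}-2\geq\frac12\,2^{2^k}$.
\end{proof}

\begin{cor}\label{cor:order}
Let $g(n)$ be the smallest gap of a diagram with at most $n$ crossings. There are constants $c,c'>0$ such that, for $n$ large enough,
\[
2^{-2^{c'n}}\leq g(n)\leq2^{-2^{cn}}.
\]
The same holds if only diagrams with minimal crossing number are considered.
\end{cor}
\begin{proof}
The lower bound is Prop.~\ref{prop:lower}. For the upper one, apply Theorem \ref{thm:main} to a minimal diagram of $L_k$, with $k$ proportional to $n$.
\end{proof}

\begin{question}
The number of components of $L_k$ grows with $k$, and Prop.~\ref{prop:criterion} gives nothing for a knot, since there $x_px_{p'}=\pm t$ in homology. Are there knots all of whose minimal diagrams have superpolynomially small gap?
\end{question}

\appendix
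\section{Technical proofs}

This appendix proves Prop.~\ref{prop:network}. Tensor products of $\R[t]$--modules are taken over $\R[t]$.

\subsection{Twisted bands}

Let $\mathbf1$ denote an untwisted piece of band, and $\mathbf e$ the same piece once cut. Let $y$ and $y'$ be the dots on the two arcs of $\mathbf e$. The next lemma is the local form of the computation of the $(2,N)$--torus links in \cite{Khovanov}. It is stated in the tangle formalism of \cite{BN}.

\begin{lemma}\label{lem:twist}
The complex of $N$ half-twists is homotopy equivalent to
\[
\mathbf1\longrightarrow\mathbf e_1\longrightarrow\mathbf e_2\longrightarrow\cdots\longrightarrow\mathbf e_N,
\]
where $\mathbf e_r$ is $\mathbf e$ shifted by $(r,2r-1)$. The first map is a saddle and the map leaving $\mathbf e_r$ is $y+(-1)^ry'$.
\end{lemma}
\begin{proof}
This is the definition for $N=1$. Adding a crossing on the side of $y'$ gives the cone of a saddle map from the above complex to a complex $\mathbf e\to\mathbf e\sqcup O\to\cdots\to\mathbf e\sqcup O$, where $O$ is a circle. In the latter, the former dot $y'$ has become the dot of $O$, and we now call $y'$ the dot of the new outer arc.

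Each $\mathbf e_r$ is mapped to $\mathbf e\sqcup O$ by $X+y'\cdot1$, where $1$ and $X$ are the labels of $O$. This is a split injection, whose cokernel is identified with $\mathbf e$ by $1\mapsto1$ and $X\mapsto-y'$. We cancel the $\mathbf e_r$ against their images. The map $X+y\cdot1\colon\mathbf e\to\mathbf e\sqcup O$ becomes $y-y'$, and $y+(-1)^rX$ becomes $y+(-1)^{r+1}y'$. Overall signs are absorbed by changing the signs of the terms.
\end{proof}

We apply the lemma to all bands, and we write $\theta_b^j$ for the term $\mathbf e_{N_b-j}$, with $0\leq j<N_b$. Relative to $\theta_b^0$, it has $h=-j$, $\ell=0$ and $\mu=j$, whereas the term $\mathbf1$ has $\mu=N_b-2$. Let $\Theta$ be the real span of the monomials $\prod_b\theta_b^{j_b}$.

For a set $S$ of bands, let $D_S$ be the diagram in which the bands of $S$ are untwisted and the other ones are cut. Then $C_t(D)$ is homotopy equivalent, compatibly with the dots at the ports, to a complex $\widehat E$ filtered by shifted copies of the $C_t(D_S)$. The terms with $S=\emptyset$ form a subcomplex $E=C_t(D_\emptyset)\otimes\Theta$. We denote by $C_\tau$ the complex of the copy of $T$ or $T!$ attached to the triangle $\tau$, graded as in Section \ref{sec:torus}.

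\begin{lemma}\label{lem:slide}
Up to a shift, and compatibly with the dots at the ports, $E$ is homotopy equivalent to $\big(\bigotimes_\tau C_\tau\big)\otimes\Theta$, where a band $b$ from $p$ to $p'$ contributes to the differential, with Koszul signs, by
\begin{equation}\label{eq:theta}
\theta_b^j\longmapsto\big(x_p+(-1)^j\e_p\e_{p'}x_{p'}\big)\theta_b^{j-1}.
\end{equation}
\end{lemma}
\begin{proof}
The differential of $E$ is of this form, except that the dots sit at the tips of the cut bands. We move them to the ports, one crossing at a time.

Fix a band and absorb the other ones in the coefficients. After changing the signs of the $\theta^j$ if necessary, the differential reads
\[
c\,\theta^j\longmapsto dc\,\theta^j+(-1)^{h(c)}\big(y+(-1)^jx\big)c\,\theta^{j-1},
\]
where $x$ is the signed dot to be moved and $\theta^{-1}=0$. Let $x'$ be the dot on the other side of the next crossing, with the opposite sign. By (D1), there is a map $\xi$ which commutes with dots and satisfies $d\xi+\xi d=x-x'$ and $(x+x')\xi=0$. Consider the invertible map
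\[
c\,\theta^j\longmapsto c\,\theta^j+(-1)^{h(c)+j}\,\xi c\,\theta^{j-1}.
\]
It intertwines the above differential with the one where $x'$ replaces $x$. Indeed, the difference of the two composites has coefficient $\pm(d\xi+\xi d-x+x')c$ on $\theta^{j-1}$, and $\pm(x+x')\xi c$ on $\theta^{j-2}$.

Each dot passes two crossings whenever its band meets another one, so it reaches its port with its original sign. We then retract the cut bands by R2 moves, away from the ports, and use (D2).
\end{proof}

From now on, gradings are normalized by this lemma.

\begin{lemma}\label{lem:far}
If $N$ is large enough in terms of $\kappa$, then the inclusion $E\subset\widehat E$ induces isomorphisms in homology in the bidegrees $(0,q)$ with $q\geq-4$. The same holds for $t=0$.
\end{lemma}
\begin{proof}
Consider a term of the filtration with $S\neq\emptyset$, and retract the cut bands of $D_S$. This takes at most $2\kappa|S|$ fewer R2 moves than for $D_\emptyset$, so the two resulting shifts differ by $O(\kappa|S|)$.

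We obtain the disjoint union of the copies of $T$ and $T!$ which are not touched by $S$, and of one more diagram. The latter involves at most $2|S|$ copies. It has at most $(12+4\kappa)|S|$ crossings and no circle without crossings. So the bidegrees of its generators, as well as the shifts chosen for these copies, are bounded by $|S|$ times a constant which depends only on $\kappa$.

The minimal models of the untouched copies lie in $\mu\geq0$, and so do $t$ and the $\theta_b^j$. Each band of $S$ contributes at least $N-2$ to $\mu$. The homology of our term therefore lies in $\mu\geq(N-c)|S|$, where $c$ depends only on $\kappa$.

For $N\geq c+9$, it follows that $\widehat E/E$ has no homology with $\mu\leq8$, and neither has its reduction modulo $t$. Since $\mu=3h-2q$, this covers all bidegrees with $h\in\{-1,0\}$ and $q\geq-4$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:network}}

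By Lemmas \ref{lem:slide} and \ref{lem:far}, we can work with $E=\big(\bigotimes_\tau C_\tau\big)\otimes\Theta$. We filter it by the total degree in the $\theta_b$. The K\"unneth map $\FF\to H^0(E)$ commutes with dots. By \eqref{eq:theta} for $j=1$, it factors through $\MM$.

\medskip\noindent\emph{Levels at most zero.}
The minimal models of the $C_\tau$ lie in $\ell\geq0$ and $h\leq4\ell$, and $\theta_b^j$ has $\ell=0$ and $h=-j$. So neither $E$ nor $E/tE$ has homology in negative level, which proves the first item.

The quotient of $E$ by its part of $\theta$--degree zero has no homology in the bidegrees $(-1,0)$ and $(0,0)$. Indeed, the first one has negative level, and in level $0$ this quotient has homology only for $h<0$. The part of $\theta$--degree zero has homology $W=\MM_0$ in bidegree $(0,0)$. Our map is thus bijective in level $0$.

\medskip\noindent\emph{Level two.}
If $\tau$ is a qubit, then $C_\tau$ has no homology for $h>0$. Its subcomplex made of the chains with $h<0$ and of the cycles with $h=0$ is therefore quasi-isomorphic to it. This subcomplex is free over the principal ring $\R[t]$, it is stable under dots, and it maps onto $M$. Hence there is a map $H(E)\to H(K\otimes\Theta)$, compatible with the maps from $\MM$, where
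\[
K:=\bigotimes_{\tau\text{ check}}C_\tau\otimes\bigotimes_{\tau\text{ qubit}}F_\tau.
\]
It is sufficient to show that $\MM_2$ injects into $H(K\otimes\Theta)$.

The spectral sequence of the $\theta$--degree has first page $H(K)\otimes\Theta$, with $d_1$ given by \eqref{eq:theta}. By Prop.~\ref{prop:torus}, the minimal model of a check is the sum of $Z$ and of a complex lying in $h\geq1$ and $\ell\geq1$. So $H^0(K)=\FF$, and the second page contains $\MM_2$ in $\theta$--degree zero. The differential $d_j$ which ends there starts from the level $1$ part of $H^{j-1}(K)$, in $\theta$--degree $j$. We are thus reduced to the following claim.

\begin{center}
\emph{For $i>0$, the map $d_1$ is injective on $H^i(K)_1\otimes\Theta$ in positive $\theta$--degrees.}
\end{center}

For a check $\tau$, let $\FF^\tau$ be the tensor product of the $F_{\tau'}$ with $\tau'\neq\tau$. The above splitting shows that the K\"unneth map
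\[
\bigoplus_{\tau\text{ check}}H^i(C_\tau)\otimes\FF^\tau\longrightarrow H^i(K)
\]
is injective. It is onto in level $1$, since terms with two factors in positive homological degree have level at least $2$. It commutes with dots, so we can treat each $\tau$ separately.

The module $H^i(C_\tau)$ lies in levels at least $1$, and its level $1$ part has dimension at most one. We can assume that this dimension is one. We divide the module by its part of level at least $2$, so that the dots of $\tau$ act as zero. An element of the kernel of $d_1$ then gives vectors $\zeta_\nu\in W$, indexed by the exponents $\nu\neq0$ of the monomials of $\Theta$. For every exponent $\nu$, zero included, they satisfy
\begin{equation}\label{eq:ports}
\sum_{p\text{ not on }\tau}x_p\eta_p=0\quad\text{in }\FF^\tau_1,\qquad\text{where}\quad\eta_p:=\sum_{b\text{ ending at }p}\pm\zeta_{\nu+b}.
\end{equation}
Here $\nu+b$ is obtained from $\nu$ by raising the exponent of $\theta_b$ by one, and $\zeta_{\nu+b}=0$ if this is out of range. We fix $\nu$ and prove that all the $\zeta_{\nu+b}$ vanish.

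The space $\FF^\tau_1$ has one direct summand for each triangle other than $\tau$. The three dots send a generator of $Z_0$ to a basis of $Z_1$. So \eqref{eq:ports} gives $\eta_p=0$ for every port of every check other than $\tau$.

The bands of a node form a path through its ports. If $\eta_p=0$ for all of these ports but at most one, then $\zeta_{\nu+b}=0$ along the whole path, as one sees by starting from its two ends. Now a node has at most one port on $\tau$ and at most one port on a qubit. Since $\tau$ contains at most one qubit node, at most one node $v$ has both. The vanishing therefore holds for all the other nodes.

If $v$ exists, let $p_0$ be its qubit port. Equation \eqref{eq:ports} is now reduced to $x_{p_0}\eta_{p_0}=0$. Dots are injective on $M$, so $\eta_{p_0}=0$, and the path argument applies to $v$ as well.

Every non-zero exponent is of the form $\nu+b$. This proves the claim, and with it Prop.~\ref{prop:network}.\qed

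\end{document}
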